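# On Information Rates of Arbitrary Fading Networks: A Closed Form Valid at Every Size and Every SNR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sum-rate capacity of a fading uplink with joint multi-cell processing, with no assumption on its geometry. The users have independent channels with arbitrary covariance matrices. We prove that the large-system formula of random matrix theory gives the capacity of every such Rayleigh network up to $O(\varepsilon\log^2(e/\varepsilon))$ per antenna. Here $\varepsilon$ is the largest share of a receive dimension taken by one user, after a canonical scaling. The constant is absolute: it depends neither on the size of the network, nor on its connectivity, nor on the SNR, which may be infinite. The order of the error is optimal up to the logarithmic factor, and a weaker rate holds for general continuous fading. This gives the per-cell capacity and the high-SNR power offset of Wyner models in any dimension, with arbitrary gains and correlations, up to a vanishing error. It also shows that Barvinok's estimator of the permanent has subexponential error whenever the doubly stochastic scaling of the matrix has small entries.

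## I. Introduction

Wyner's model [1] is the standard setting in which the gain of multi-cell processing is evaluated. Each user reaches only a few base-stations (BSts), so the channel transfer matrix $H$ is banded. Without fading, $H$ is a Toeplitz matrix and the capacity is an explicit integral. With fading [2], the capacity is the Shannon transform of a random band matrix, and its computation was posed as an open problem in [3].

Narula solved the case of two equal Rayleigh taps [4], and the high-SNR regime of two-tap models was treated in [5]. For a linear array with any number of taps, Levy, Zeitouni and Shamai [6] expressed the capacity and the power offset through Lyapunov exponents; see also [7]. These expressions are exact, but they are not explicit and are tied to one-dimensional arrays.

Large dense systems, on the other hand, obey a closed formula [8]–[11], which is often applied to cellular networks. Its usual justification lets the dimension grow at a fixed SNR, for channel gains of bounded dynamic range. Convergence to it for band matrices of growing width, again at a fixed SNR, is shown in [7]. The bounds of [12] are non-asymptotic and cover general Gaussian matrices, but they deteriorate polynomially with the SNR. The obstacle is the small singular values of $H$. A sparse or badly connected network has many of them, and it is known that they can be exponentially small.

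In this paper we show that the large-system formula is valid for every network, with an error governed by a single local parameter. No assumption of size, connectivity or bounded SNR is needed, and the error is of the optimal order up to logarithms (Theorem 1).

At infinite SNR, the question is the accuracy of Barvinok's estimator of the permanent [13]. Subexponential accuracy was proved for dense matrices [14], [15] and under expansion conditions [16]. The suggestion that small entries in the doubly stochastic scaling should suffice is, as far as we know, due to Barvinok and Samorodnitsky (see [16]). Corollary 9 confirms it. For periodic band matrices of growing width, the convergence of the normalized log-determinant is part of Han's recent proof of the circular law [17].

The proof estimates no singular value. We bound the first moment of $\det(\mathrm{Id}+HH^\dagger)$ from below by Gurvits' method [18]. We bound its second moment from above by revealing the users in a random order, an idea from Radhakrishnan's proof of Brégman's theorem [19]. We then pass from these moments to the expected logarithm. Combining a second moment with concentration is classical in spin glasses [20], and so is expressing such a gap through overlaps [21]. Concentration alone, however, loses a square root. The main new step is Proposition 5, where plurisubharmonicity shows that the overlaps are controlled by the gap itself.

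Section II describes the model, and Section III states the main result. Section IV reduces it to three propositions. Section V gives two bounds that hold without any small parameter. Section VI treats Wyner models, the optimality of the error, and permanents. The three propositions are proved in the Appendix.

## II. Problem statement

We consider $J$ single-antenna users and $N$ receive antennas, whose signals are processed jointly:
$$y=\sum_{j=1}^J h_js_j+z,\qquad h_j=R_j^{1/2}g_j\in\mathbb C^N .$$
The symbols $s_j$ and the entries of the noise $z$ are standard complex Gaussian variables. The matrices $R_j\succeq0$ are deterministic and arbitrary. They contain the transmit powers, the path losses and the correlations, so the SNR is part of $R_j$. Diagonal $R_j$ give a matrix $H=(h_1,\dots,h_J)$ with an arbitrary variance profile. We set $n=\min(N,J)$.

We use the following hypotheses, in which $\mu\ge1$ is a constant and $\log_-=\max(-\log,0)$.

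- **(H1)** The $g_j$ are independent, $\mathbb E g_jg_j^\dagger=\mathrm{Id}$, and $\operatorname{Var}(g_j^\dagger Wg_j)\le\mu\operatorname{tr}W^2$ for every $W\succeq0$.
- **(H2)** For every unit vector $u$, $\mathbb E\log_-^2|u^\dagger g_j|^2\le\mu$.
- **(H3)** The $g_j$ are independent standard complex Gaussian vectors (Rayleigh fading).

Hypothesis (H3) implies (H1) and (H2) with $\mu=2$. The first two hypotheses also hold for independent centered entries of unit variance with bounded fourth moments, if the entries are real with bounded densities or have independent real and imaginary parts with bounded densities [22].

When the receiver knows $H$, the sum-rate with these inputs is [23]
$$Cap=\mathbb E\log Z,\qquad Z=\det\left(\mathrm{Id}+HH^\dagger\right).$$
Logarithms are natural. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

## III. Main result

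We write the large-system formula as
$$V=\min_{x\in(0,\infty)^J}\Big\{\log\det\Big(\mathrm{Id}+\sum_jx_jR_j\Big)+\sum_j(x_j-1-\log x_j)\Big\}.\tag{1}$$
The determinant is a polynomial in $x$ with non-negative coefficients. The objective is therefore strictly convex and coercive in $(\log x_j)_j$, and it has a unique minimizer $x$. With $T=(\mathrm{Id}+\sum_jx_jR_j)^{-1}$, this minimizer solves the familiar equations $x_j=1/(1+\operatorname{tr}R_jT)$ of [9]–[11]. We set
$$A_j=x_j\,T^{1/2}R_jT^{1/2}.$$
Then
$$T+\sum_jA_j=\mathrm{Id},\qquad x_j+\operatorname{tr}A_j=1.\tag{2}$$
Thus $A_j$ describes the share of the receive space taken by user $j$.

**Theorem 1.** *Assume (H1). Let $\varepsilon\in(0,1]$ be such that $\|A_j\|\le\varepsilon$ for all $j$, and set $L=\log(e/\varepsilon)$. There are an absolute constant $c$ and a constant $c_\mu$ depending only on $\mu$ such that the following hold.*

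1. *We have $V\le\log\mathbb EZ\le V+c\mu\, n\varepsilon L$. In particular, $Cap\le V+c\mu\, n\varepsilon L$.*
2. *Under (H3), $Cap\ge V-c\,n\varepsilon L^2$.*
3. *Under (H2), $Cap\ge V-c_\mu\, n\sqrt\varepsilon\,L$.*

For Rayleigh fading, therefore,
$$\frac1n\,|Cap-V|\le c\,\varepsilon\log^2(e/\varepsilon),$$
after enlarging $c$, whatever the geometry and the SNR. The theorem is proved in Section IV. The same formula describes the random mutual information.

**Corollary 2.** *Under (H3), $\mathbb E|\log Z-V|\le1+c\,n\varepsilon L^2$. Under (H1) and (H2), $\mathbb E|\log Z-V|\le1+c_\mu n\sqrt\varepsilon L$.*

*Proof.* Let $X=\log(Z/\mathbb EZ)$. Since $X_+\le e^{X-1}$ and $\mathbb Ee^X=1$,
$$\mathbb E|X|=2\mathbb EX_+-\mathbb EX\le1+\log\mathbb EZ-Cap.\tag{3}$$
Now apply Theorem 1, enlarging the constants. ∎

## IV. Reformulations

### A. The scaled network

Set $f_j=\sqrt{x_j}\,T^{1/2}h_j$, so that $\mathbb Ef_jf_j^\dagger=A_j$. Define
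$$Y=\det\Big(T+\sum_j\frac{f_jf_j^\dagger}{x_j}\Big)\prod_jx_j,\qquad M=\sum_j\operatorname{tr}A_j .$$
By (2), $M\le n$ and $V=-\log\det T-\sum_j\log x_j-M$. Hence
$$\log Z-V=\log Y+M.\tag{4}$$

### B. Two moments and the logarithm

The first proposition is a variant of Gurvits' inequality [18].

**Proposition 3.** *Assume (H1). Then $V\le\log\mathbb EZ\le V+n$.*

**Proposition 4.** *Assume (H1) and $\mu\varepsilon\le1/16$. Then*
$$\log\mathbb EZ^2\le2V+74\,\mu\, n\varepsilon\log(1/\varepsilon).$$

The next proposition does not involve $V$ or $\varepsilon$. Its second point says that, for Rayleigh fading, the second moment controls the Jensen gap with only a logarithmic loss.

**Proposition 5.** *Assume (H1) and (H2). Set*
$$\mathrm{Gap}=\log\mathbb EZ-\mathbb E\log Z,\qquad \Delta=\log\frac{\mathbb EZ^2}{(\mathbb EZ)^2},$$
*and let $\delta\in(0,1]$.*

1. *We have $\mathrm{Gap}\le\sqrt\mu\,n$.*
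2. *Under (H3), $\mathrm{Gap}\le3\delta n+24\,\Delta\log(e/\delta)$.*
3. *In general, $\mathrm{Gap}\le \Delta/\sqrt\delta+c_\mu\sqrt\delta\,n\log(e/\delta)$.*

*Proof of Theorem 1.* If $\mu\varepsilon>1/16$, then $n\le16\mu n\varepsilon$, and the three points follow from Proposition 3 and point 1 of Proposition 5.

Assume now $\mu\varepsilon\le1/16$. Point 1 follows from Propositions 3 and 4 and from $(\mathbb EZ)^2\le\mathbb EZ^2$. The same two propositions give $\Delta\le74\mu n\varepsilon L$. Since $Cap\ge V-\mathrm{Gap}$, points 2 and 3 follow from Proposition 5 with $\delta=\varepsilon$. ∎

## V. Bounds on the capacity

Proposition 3 and point 1 of Proposition 5 show that, for every network satisfying (H1) and (H2),
$$-\sqrt\mu\,n\le Cap-V\le n.$$
This constant gap is essentially a combination of the arguments of [13] and [18].

We add a sharp bound for square Rayleigh channels, in which the entries may be correlated in any way, including across users.

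**Proposition 6.** *Let $H$ be an $N\times N$ matrix whose entries are jointly circular Gaussian and centered, with $\mathbb EHH^\dagger=\mathbb EH^\dagger H=\mathrm{Id}$. Let $\zeta$ be a standard complex Gaussian variable. Then, for all $\rho>0$,*
$$\frac1N\mathbb E\log\det\left(\mathrm{Id}+\rho HH^\dagger\right)\le\mathbb E\log\left(1+\rho|\zeta|^2\right).$$

*Proof.* Write $H=\sum_i\zeta_iB_i$, with $\zeta_i$ independent copies of $\zeta$. Then $\sum_iB_iB_i^\dagger=\sum_iB_i^\dagger B_i=\mathrm{Id}$. Set
$$G=(\mathrm{Id}+\rho HH^\dagger)^{-1},\qquad \widetilde G=(\mathrm{Id}+\rho H^\dagger H)^{-1},\qquad m(\rho)=\tfrac1N\mathbb E\operatorname{tr}G .$$
We have $\partial(H^\dagger G)/\partial\bar\zeta_i=\widetilde GB_i^\dagger G$. Gaussian integration by parts and the Cauchy–Schwarz inequality give
$$N(1-m)=\rho\,\mathbb E\sum_i\operatorname{tr}\big(B_i\widetilde GB_i^\dagger G\big)\le\rho\,\mathbb E\,\|G\|_F\|\widetilde G\|_F=\rho\,\mathbb E\operatorname{tr}G^2=N\rho\,(\rho m)'.$$
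For $H=\zeta$ this is an equality; call $m_0$ the corresponding function.

The difference $w=\rho(m-m_0)$ satisfies $w'\ge-w/\rho^2$. So $we^{-1/\rho}$ is non-decreasing, and it vanishes as $\rho\to0$. Hence $m\ge m_0$. The derivatives in $\rho$ of the two sides of the claim are $(1-m)/\rho$ and $(1-m_0)/\rho$, which concludes the proof. ∎

The proposition applies to a circular Wyner model with one user per cell, and to a cyclic time-varying intersymbol interference channel. The taps must be independent of each other, and each may be any stationary circular Gaussian process. Equality holds when the taps do not vary. Thus the slow-fading capacity of [24] is an upper bound for every Doppler spectrum.

## VI. Results for particular cases

### A. Wyner models in any dimension

Let the BSts be indexed by the torus $\Lambda=(\mathbb Z/m\mathbb Z)^D$, with $K$ users per cell. Fix a matrix $R\succeq0$ indexed by $\Lambda$. A user of cell $y$ has covariance $\rho R$ translated by $y$. For $f$ in the dual torus, set
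$$r(f)=\sum_{u,u'}R_{uu'}e^{-2\pi i f\cdot(u-u')},$$
and write $\langle\cdot\rangle$ for the average over $f$. Denote by $Cap_\Lambda(\rho)$ the capacity per cell.

**Corollary 7.** *Assume (H3), and let $\varepsilon=\min\{1,\|R\|/(K\min_fr(f))\}$. For all $D$, $m$, $K$ and $\rho$,*
$$\Big|Cap_\Lambda(\rho)-\min_{x>0}\big\{\langle\log(1+K\rho x\,r)\rangle+K(x-1-\log x)\big\}\Big|\le c\,\varepsilon\log^2(e/\varepsilon).$$

*Proof.* By uniqueness and translation invariance, all the $x_j$ are equal to some $x$. The sum of the translates of $R$ is the convolution operator with symbol $r$, so $T$ has symbol $1/(1+K\rho xr)$. This gives the formula for $V/|\Lambda|$. Moreover $\|A_j\|\le x\rho\|R\|\,\|T\|\le\|R\|/(K\min r)$, and $\|A_j\|\le1$ by (2). ∎

The bound is uniform in $m$, so it passes to the infinite array. The corollary covers correlated taps, which were studied by simulation in [6].

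For independent taps with gains $\alpha_u$, we have $r\equiv\sigma^2=\sum_u\alpha_u^2$ and
$$\varepsilon=\frac{\max_u\alpha_u^2}{K\sigma^2}.$$
The minimum is then attained at the positive root of
$$K\rho\sigma^2x^2+\big(1-(K-1)\rho\sigma^2\big)x-1=0,$$
and it equals the spectral efficiency of randomly spread CDMA [8]. It depends on the gains only through $\sigma^2$. In particular, the symmetric and asymmetric Wyner models, whose capacities were observed in [6] to be close, have the same leading term.

### B. The high-SNR regime

We keep independent taps. The function $Cap_\Lambda(\rho)-\log\rho$ is non-increasing. Hence the power offset
$$\mathcal L_\infty=\frac1{\log2}\lim_{\rho\to\infty}\big(\log(K\rho)-Cap_\Lambda(\rho)\big)$$
exists, for a finite or an infinite array.

**Corollary 8.** *Set $\theta_1=1$, and $\theta_K=1-(K-1)\log\frac K{K-1}$ for $K\ge2$. Under (H3),*
$$\big|\mathcal L_\infty\log2+\log\sigma^2-\theta_K\big|\le c\,\varepsilon\log^2(e/\varepsilon).$$

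*Proof.* Let $\rho\to\infty$ in Corollary 7. If $K\ge2$, then $x\to(K-1)/K$. If $K=1$, then $x\to0$ and $\rho\sigma^2x^2\to1$. In both cases the minimum equals $\log(K\rho\sigma^2)-\theta_K+o(1)$. ∎

Consider an infinite linear array with $d+1$ unit gains. Without fading its power offset is zero, because all roots of $1+z+\dots+z^d$ lie on the unit circle. Rayleigh fading therefore improves the high-SNR rate by
$$\log(d+1)-\theta_K+O\Big(\frac{\log^2(eK(d+1))}{K(d+1)}\Big)$$
nats per cell. For large $d$, fading is beneficial even with a single user per cell. For $d=K=1$ it is not [6].

### C. Permanents and mixed discriminants

Let $N=J=n$. Then $\mathbb E|\det H|^2$ is the mixed discriminant of $R_1,\dots,R_n$, normalized so that it equals $\operatorname{per}B$ when $R_j$ is diagonal with entries $B_{ij}$. Barvinok's estimator is one sample of $|\det H|^2$. Its relative error is unchanged by a scaling of the $R_j$, so we may consider doubly stochastic tuples.

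**Corollary 9.** *Assume $\sum_jR_j=\mathrm{Id}$, $\operatorname{tr}R_j=1$ and $\|R_j\|\le\varepsilon\le1$. Under (H3),*
$$\big|\mathbb E\log|\det H|^2+n\big|\le c\,n\varepsilon L^2,\qquad \mathbb E\left|\log\frac{|\det H|^2}{\mathbb E|\det H|^2}\right|\le1+c\,n\varepsilon L^2 .$$
*Under (H1) and (H2), and in particular for real Gaussian entries, the same holds with $c_\mu n\sqrt\varepsilon L$ in place of $c\,n\varepsilon L^2$.*

*Proof.* Apply Theorem 1 to the matrices $\rho R_j$. The minimizer is $x_j=x$, with $\rho x^2=1-x$, and $A_j=(1-x)R_j$. Hence $V-n\log\rho\to-n$ as $\rho\to\infty$. Moreover $\rho^{-n}Z$ decreases to $|\det H|^2$. We conclude by monotone convergence and the argument of (3). ∎

So the estimator is within $e^{o(n)}$ of the permanent, with probability tending to one, as soon as $n\to\infty$ and the largest entry of the doubly stochastic scaling tends to zero.

### D. Optimality of the error

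Take $N=J=d$ and $R_j=(\rho/d)\mathrm{Id}$, so that we may choose $\varepsilon=1/d$ and $n\varepsilon=1$. Let $\psi$ be the digamma function. Under (H3), as $\rho\to\infty$,
$$Cap-V\longrightarrow\sum_{k=1}^d\psi(k)-d\log d+d=d\big(\psi(d+1)-\log d\big)=\tfrac12+O(1/d).$$
Disjoint copies of this network show that an error of order $n\varepsilon$ occurs for arbitrarily large $n$. With real Gaussian fading, the same limit is $-\frac12\log d+O(1)$. So under (H1) and (H2) the error can be of order $n\varepsilon\log(1/\varepsilon)$.

Finally, $V$ is not a lower bound under (H3). For two unit taps and $K=1$, the limit of $Cap_\Lambda(\rho)-\log\rho$ on the infinite array is minus the Euler constant [6]. This is less than the value $\log2-1$ given by $V$.

## VII. Concluding remarks

We have shown that the capacity of a fading network is given by the convex program (1), up to an error that depends only on how thinly each user is spread over the receive space. Dimension, connectivity, SNR and, to leading order, the fading distribution play no role.

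The result is an approximation and not an exact evaluation. Our constants are explicit but large, so for three taps and one user per cell the bounds of Section V are the more useful ones. We do not know whether the factor $\log^2(e/\varepsilon)$ can be removed for Rayleigh fading, or whether $\sqrt\varepsilon$ can be replaced by $\varepsilon$ for general fading. The lower bounds do not cover discrete fading, for which $H$ may be singular with positive probability.

## Appendix

### A. Background

We use the variational inequality for the relative entropy: for probability measures $Q$ and $P$ and a function $F$,
$$\mathbb E_QF\le D(Q\|P)+\log\mathbb E_Pe^F,\tag{5}$$
with equality when $Q$ is proportional to $e^FP$.

A real polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane. We use three standard facts (see [25]).

- If $R_j\succeq0$, then $\det(\mathrm{Id}+\sum_jz_jR_j)$ is stable.
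- Applying $1+\partial_{z_j}$, or giving a real value to a variable, produces a stable polynomial or zero.
- A stable real polynomial in one variable has only real roots.

Throughout, $P$ denotes the law of $(g_1,\dots,g_J)$.

### B. Proof of Proposition 3

The quantity $\det(B+hh^\dagger)$ is affine in $hh^\dagger$. Hence
$$\mathbb E\det(B+h_jh_j^\dagger)=(1+\partial_z)\det(B+zR_j)\big|_{z=0}.$$
Set $p_0(z)=\det(\mathrm{Id}+\sum_jz_jR_j)$ and $p_i=(1+\partial_{z_i})p_{i-1}|_{z_i=0}$. Then $\mathbb EZ=p_J$. Each $p_i$ is stable, has non-negative coefficients, and has constant term at least $1$.

Fix $z_{i+1},\dots,z_J>0$, and let $q$ be $p_{i-1}$ viewed as a function of $z_i$. Its roots are negative. So $q(z)\le q(0)e^{az}$ for $z\ge0$, where $a=q'(0)/q(0)$. At $z=1/(1+a)$ this gives
$$p_i=q(0)(1+a)\ge q(z)\,\frac{e^{z-1}}{z}.$$
By induction, $p_J\ge\inf_{z>0}p_0(z)\prod_je^{z_j-1}/z_j=e^V$.

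For the upper bound, let $c_U\ge0$ be the coefficient of $\prod_{j\in U}z_j$ in $\det(T+\sum_jz_jA_j)$. All the coefficients of this polynomial are non-negative. Since $x_j\le1$,
$$\mathbb EY=\sum_Uc_U\prod_{j\notin U}x_j\le\det\Big(T+\sum_jA_j\Big)=1.$$
By (4), $\log\mathbb EZ\le V+M\le V+n$. ∎

### C. Proof of Proposition 4

Let $Q$ be proportional to $Y^2P$. By (4) and (5), it suffices to prove
$$2\,\mathbb E_Q\log Y-D(Q\|P)\le-2M+74\mu n\varepsilon\log(1/\varepsilon).\tag{6}$$

*Step 1: interpolation.* Set $\delta=8\mu\varepsilon\le1/2$. For $\tau\in[0,1]$, define
$$\bar\tau=\min(\tau,1-\delta),\qquad T_\tau=\mathrm{Id}-\bar\tau\sum_jA_j,\qquad b=\frac{\mu\varepsilon}{1-\bar\tau}\le\frac18 .$$
By (2), $T_\tau\succeq(1-\bar\tau)\mathrm{Id}$ and $T_1\succeq T$.

Let $S_\tau$ be a random set, independent of the channel, that contains each user independently with probability $\tau$. In this proof, $\mathbb E$ denotes the expectation with respect to $Q$ and $S_\tau$. Set
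$$\Sigma_\tau=T_\tau+\sum_{j\in S_\tau}\frac{f_jf_j^\dagger}{x_j},\qquad \Phi(\tau)=\mathbb E\log\Big(\det\Sigma_\tau\prod_{j\in S_\tau}x_j\Big).$$
Then $\Phi(0)=0$ and $\Phi(1)\ge\mathbb E_Q\log Y$.

Let $\Sigma^{(j)}$ be defined as $\Sigma_\tau$, with $S_\tau\setminus\{j\}$ in place of $S_\tau$. Put
$$\xi_j=f_j^\dagger(\Sigma^{(j)})^{-1}f_j,\qquad a_j=\operatorname{tr}A_j(\Sigma^{(j)})^{-1},\qquad p_j=\frac{\xi_j}{x_j+\xi_j}.$$
Adding user $j$ to the set multiplies the argument of the logarithm by $x_j+\xi_j$. Therefore, for $\tau\ne1-\delta$,
$$\Phi'(\tau)=\sum_j\mathbb E\log(x_j+\xi_j)-\mathbf 1_{\tau<1-\delta}\sum_j\mathbb E\operatorname{tr}A_j\Sigma_\tau^{-1}.\tag{7}$$

Let $k_j(\tau)$ be the mean relative entropy, with respect to the law of $g_j$ under $P$, of the conditional law of $g_j$ under $Q$ given $(g_i)_{i\in S_\tau\setminus\{j\}}$. By the chain rule, $\sum_jk_j(\tau)$ is the derivative of the mean relative entropy of the marginal of $Q$ on $S_\tau$. Hence
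$$\int_0^1\sum_jk_j(\tau)\,d\tau=D(Q\|P).\tag{8}$$

*Step 2: two estimates from linear algebra.* We have
$$\sum_{j\in S_\tau}p_j=\operatorname{tr}\Sigma_\tau^{-1}(\Sigma_\tau-T_\tau)\le n.$$
The event $\{j\in S_\tau\}$ is independent of $p_j$. Thus
$$\tau\sum_j\mathbb Ep_j\le n.\tag{9}$$

Next, $\|(\Sigma^{(j)})^{-1/2}A_j(\Sigma^{(j)})^{-1/2}\|\le\varepsilon/(1-\bar\tau)\le b$. The Sherman–Morrison formula then gives $\operatorname{tr}A_j\Sigma_\tau^{-1}\ge a_j-b\,p_j\mathbf 1_{j\in S_\tau}$. Consequently,
$$\sum_j\mathbb E\operatorname{tr}A_j\Sigma_\tau^{-1}\ge\sum_j\mathbb Ea_j-bn.\tag{10}$$

*Step 3: one user.* Fix $\Sigma^{(j)}$ and drop the index $j$. Write $\mathbb E_P$ for the integral over $g_j$ under $P$, and set $\ell=x+a$. We have $\xi=g^\dagger Wg$, where $\operatorname{tr}W=a$ and $\|W\|\le\varepsilon/(1-\bar\tau)$. By (H1) and (2),
$$\mathbb E_P\xi=a,\qquad\operatorname{Var}_P\xi\le ba,\qquad a\le\frac{\operatorname{tr}A}{1-\bar\tau},\qquad\ell-1=a-\operatorname{tr}A .$$
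We also use $\ell^2\le e^{2(\ell-1)}$, and the inequality
$$\ell^2+ba\le\tfrac58\ell\le\tfrac2e\ell\le e^{2(\ell-1)}\qquad\text{if }\ell\le\tfrac12.\tag{11}$$
We apply (5), conditionally, to $F=2\log(x+\xi)-\lambda p$, with $\lambda$ depending on the range of $\tau$.

*(i) The range $\tau<1/2$.* Take $\lambda=0$. Then $\mathbb E_Pe^F\le\ell^2+ba$. Treating $\ell\le1/2$ by (11) and $\ell>1/2$ directly, we get
$$\log\mathbb E_Pe^F\le2(\ell-1)+4ba\le2(\ell-1)+8b\operatorname{tr}A.$$

*(ii) The range $1/2\le\tau<1-\delta$.* Take $\lambda=-\log(1-2b)\le3b$. By convexity, $e^{-\lambda p}\le1-2bp$. Since $\mathbb E_P\,\xi(x+\xi)\ge a\ell$,
$$\mathbb E_Pe^F\le\ell^2+ba-2ba\ell\le e^{2(\ell-1)}.$$
The last inequality is clear for $\ell\ge1/2$, and follows from (11) otherwise. By (9), $\lambda\sum_j\mathbb Ep_j\le6bn$.

In both ranges, (5) thus gives
$$2\sum_j\mathbb E\log(x_j+\xi_j)\le\sum_jk_j+2\sum_j\mathbb Ea_j-2M+8bn.$$
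Together with (7) and (10),
$$2\Phi'(\tau)\le\sum_jk_j(\tau)-2M+10\,bn\qquad(\tau<1-\delta).\tag{12}$$

*(iii) The range $\tau>1-\delta$.* Take $\lambda=2\log(8/\delta^2)\ge4$. Since $x\le1$, we have $p\ge\xi/(1+\xi)$. If $\xi\le1$, then $F\le2\xi-\lambda\xi/2\le0$. If $\xi>1$, then $e^F\le4\xi^2e^{-\lambda/2}=\delta^2\xi^2/2$. Moreover
$$\mathbb E_P\xi^2\le a^2+ba\le2\delta^{-2}\operatorname{tr}A.$$
Hence $\log\mathbb E_Pe^F\le\operatorname{tr}A$. By (5), (7) and (9),
$$2\Phi'(\tau)\le\sum_jk_j(\tau)+M+2\lambda n\qquad(\tau>1-\delta).\tag{13}$$

*Step 4: integration.* We integrate (12) and (13), and use (8) and $M\le n$. The left side of (6) is at most
$$-2M+n\Big(10\mu\varepsilon\log\tfrac1\delta+3\delta+4\delta\log\tfrac8{\delta^2}\Big)=-2M+\mu n\varepsilon\Big(74\log\tfrac1\delta+24+32\log8\Big).$$
Since $\log(1/\delta)\le\log(1/\varepsilon)-\log8$, this proves (6). ∎

### D. Proof of Proposition 5

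For a set $O$ of users, let $\mathbb E_O$ denote integration over $(g_j)_{j\in O}$ under $P$, the other vectors being fixed. Define
$$G(O)=\log\mathbb E_OZ-\mathbb E_O\log Z\ge0.$$
Let $P^*$ be the law with density $Z/\mathbb EZ$ with respect to $P$. By Jensen's inequality,
$$D(P^*\|P)\le\Delta.\tag{14}$$
Let $\emptyset=O_0\subset O_1\subset\dots\subset O_J$ be a uniformly chosen chain with $|O_m|=m$, independent of the channel. Write $\mathbb E^*$ for the expectation with respect to $P^*$ and this chain, and set
$$G_m=\mathbb E^*G(O_m).$$
Then $G_0=0$ and $G_J=\mathrm{Gap}$.

*Step 1: a first bound.* We claim that
$$G_m\le\sqrt\mu\,n\,\frac mJ.\tag{15}$$
For $m=J$ this is point 1.

For $W\succeq0$, the ratio $g^\dagger Wg/\operatorname{tr}W$ is a convex combination of variables $|u^\dagger g|^2$. The function $\log_-^2$ is convex, so (H2) gives
$$\mathbb E\log_-^2\frac{g^\dagger Wg}{\operatorname{tr}W}\le\mu,\qquad\text{and hence}\qquad\mathbb E\log(g^\dagger Wg)\ge\log\operatorname{tr}W-\sqrt\mu.\tag{16}$$

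Expand $Z=\sum_UZ_U$, where $Z_U=\det(H_U^\dagger H_U)$ and $H_U$ consists of the columns in $U$. Only sets with $|U|\le n$ contribute. For $U'\subset O$, let $Z^{U'}$ be the sum of the $Z_U$ with $U\cap O=U'$. It is a non-negative Hermitian form in each $g_j$ with $j\in U'$, and does not depend on the other $g_j$ with $j\in O$. Applying (16) to one vector at a time, as in [13], we get
$$\mathbb E_O\log Z^{U'}\ge\log\mathbb E_OZ^{U'}-\sqrt\mu\,|U'|.$$

Now use the concavity of the logarithm with the weights $w(U')=\mathbb E_OZ^{U'}/\mathbb E_OZ$. This gives $G(O)\le\sqrt\mu\sum_{U'}w(U')|U'|$. Under $P^*$, the vectors outside $O$ have density $\mathbb E_OZ/\mathbb EZ$. So the mean of the last sum is
$$\sum_U|U\cap O|\,\frac{\mathbb EZ_U}{\mathbb EZ}.$$
Its average over $O=O_m$ is at most $nm/J$, which proves (15).

*Step 2: revealing one user.* Fix $O$, the vectors outside $O$, and $j\in O$. Define the functions of $g_j$
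$$q_j=\frac{\mathbb E_{O\setminus j}Z}{\mathbb E_OZ},\qquad \phi_j=\mathbb E_{O\setminus j}\log Z-\mathbb E_O\log Z,$$
and set $\kappa_j=\mathbb E_j(q_j\log q_j)$. The function $q_j$ is the conditional density of $g_j$ under $P^*$, and
$$G(O\setminus j)=G(O)+\log q_j-\phi_j.$$
Take $O=O_m$, and let $j$ be the element of $O_m\setminus O_{m-1}$. Given $O_m$, it is uniform in $O_m$. With $k_m=\mathbb E^*\kappa_j$, we obtain
$$G_m-G_{m-1}=\mathbb E^*\big[\mathbb E_j(q_j\phi_j)\big]-k_m,\qquad\sum_{m=1}^Jk_m=D(P^*\|P)\le\Delta,\tag{17}$$
by the chain rule and (14).

We will sum (17) over $m>m_0=\lfloor\delta J\rfloor$. Note that
$$G_{m_0}\le\sqrt\mu\,\delta n,\qquad\sum_{m>m_0}\frac1m\le\log\frac e\delta.\tag{18}$$

*Step 3: proof of point 2.* Assume (H3). As a function of $g_j$,
$$Z=\text{const}\cdot(1+g_j^\dagger Wg_j),\qquad W=R_j^{1/2}\Big(\mathrm{Id}+\sum_{i\ne j}h_ih_i^\dagger\Big)^{-1}R_j^{1/2}.\tag{19}$$
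Hence $q_j=1+g_j^\dagger\pi_jg_j-\operatorname{tr}\pi_j$ for some $\pi_j\succeq0$ with $\operatorname{tr}\pi_j\le1$. Therefore
$$\mathbb E_j(q_j\phi_j)=\operatorname{tr}(\pi_j\bar\pi_j),\qquad\bar\pi_j=\mathbb E_O\big[(g_jg_j^\dagger-\mathrm{Id})\log Z\big].\tag{20}$$
Let $w_i$ be the eigenvalues of $W$. In its eigenbasis, $\mathbb E_j[(g_jg_j^\dagger-\mathrm{Id})\log Z]$ is diagonal. By integration by parts, its entries are $\mathbb E_j[w_i|g_{j,i}|^2/(1+g_j^\dagger Wg_j)]$. Thus $0\preceq\bar\pi_j\preceq\mathrm{Id}$.

We bound the two factors in (20) separately.

For the first, apply (5) to the density $q_j$ and $F=g_j^\dagger\pi_jg_j/2$. We have
$$\mathbb E_j(q_jF)=\tfrac12\operatorname{tr}\pi_j+\tfrac12\|\pi_j\|_F^2,\qquad \log\mathbb E_je^F=-\log\det\big(\mathrm{Id}-\tfrac12\pi_j\big)\le\tfrac12\operatorname{tr}\pi_j+\tfrac14\|\pi_j\|_F^2 .$$
Hence
$$\|\pi_j\|_F^2\le4\kappa_j.\tag{21}$$

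For the second, we claim that
$$\sum_{j\in O}\|\bar\pi_j\|_F^2\le3\,G(O).\tag{22}$$
Set $\Theta_j=\log(\mathrm{Id}+\bar\pi_j)$. For $z\in\mathbb C$, let $\Psi(z)$ be the value of $\mathbb E_O\log Z$ when $g_j$ is replaced by $e^{z\Theta_j/2}g_j$ for all $j\in O$.

By the Cauchy–Binet formula, $Z$ is then a sum of squared moduli of entire functions of $z$. So $\Psi$ is subharmonic. For imaginary $z$ the matrices $e^{z\Theta_j/2}$ are unitary, so $\Psi$ depends only on $\operatorname{Re}z$. It follows that $\Psi$ is convex on the real line.

For real $z$, the new vectors are Gaussian with covariances $e^{z\Theta_j}$. Differentiating their density gives $\Psi'(0)=\sum_{j\in O}\operatorname{tr}(\Theta_j\bar\pi_j)$. Therefore
$$\Psi(1)\ge\mathbb E_O\log Z+\sum_{j\in O}\operatorname{tr}(\Theta_j\bar\pi_j).$$
On the other hand, (5) with $F=\log Z$ gives
$$\Psi(1)\le\log\mathbb E_OZ+\sum_{j\in O}\operatorname{tr}\big(e^{\Theta_j}-\mathrm{Id}-\Theta_j\big).$$
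Comparing the two,
$$G(O)\ge\sum_{j\in O}\operatorname{tr}\big[(\mathrm{Id}+\bar\pi_j)\log(\mathrm{Id}+\bar\pi_j)-\bar\pi_j\big].$$
Since $(1+u)\log(1+u)-u\ge u^2/3$ on $[0,1]$, this proves (22).

We now combine (17), (20), (21) and (22) with the Cauchy–Schwarz inequality:
$$G_m-G_{m-1}\le\sqrt{4k_m}\,\sqrt{3G_m/m}.$$
This implies $\sqrt{G_m}-\sqrt{G_{m-1}}\le\sqrt{12k_m/m}$. Summing over $m>m_0$, and using (17), (18) and the Cauchy–Schwarz inequality again, we get
$$\sqrt{\mathrm{Gap}}\le\big(\sqrt2\,\delta n\big)^{1/2}+\big(12\,\Delta\log(e/\delta)\big)^{1/2}.$$
Squaring gives point 2.

*Step 4: proof of point 3.* Fix $W\succeq0$ as in (19), and assume $W\ne0$, the other case being trivial. Set
$$\xi=g_j^\dagger Wg_j,\qquad t=\operatorname{tr}W,\qquad s=\frac t{1+t},\qquad X=\log\frac{1+\xi}{1+t}=\log\Big(1-s+s\frac\xi t\Big).$$
By concavity, $X\ge s\log(\xi/t)$, so (16) gives $\mathbb E_jX_-^2\le\mu s^2$. Also $X_+^2e^{X_+}\le(e^X-1)^2$, whose mean is at most $\mu s^2$ by (H1).

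Let $0<\lambda\le1$. From $e^y\le1+y+\frac12y^2e^{y_+}$ we get $\mathbb E_je^{\lambda X}\le1+\lambda\mathbb E_jX+\lambda^2\mu s^2$. Hence
$$\mathbb E_je^{\lambda(X-\mathbb E_jX)}\le e^{\lambda^2\mu s^2}\le1+\mu e^\mu\lambda^2s.$$
By the Cauchy–Schwarz inequality,
$$\mathbb E_j\frac{\xi}{1+\xi}\ge\frac{t^2}{\mathbb E_j\,\xi(1+\xi)}\ge\frac s{1+\mu}.$$
Moreover $\xi/(1+\xi)=h_j^\dagger(\mathrm{Id}+HH^\dagger)^{-1}h_j$, and the sum of these quantities over $j$ is at most $n$.

Since $\phi_j=\mathbb E_{O\setminus j}(X-\mathbb E_jX)$, Jensen's inequality yields
$$\sum_{j\in O}\log\mathbb E_je^{\lambda\phi_j}\le c'_\mu\lambda^2n,\qquad c'_\mu=\mu(1+\mu)e^\mu.$$
By (5), $\lambda\mathbb E_j(q_j\phi_j)\le\kappa_j+\log\mathbb E_je^{\lambda\phi_j}$. So (17) gives
$$G_m-G_{m-1}\le\frac{k_m}\lambda+c'_\mu\lambda\frac nm .$$
Summing over $m>m_0$ with $\lambda=\sqrt\delta$, and using (18), proves point 3. ∎
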